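\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bG}{\mathbf G}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\fl}[1]{\langle #1\rangle}

\title{Closed geometric crystal chains for arbitrary rectangles and arbitrary simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

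\begin{document}
\maketitle

\begin{abstract}
Takagi and Yoshikawa obtained a geometric lifting of the periodic box-ball systems by proving that a matrix equation for the `carrier' has a unique positive solution. Their theorem concerns type $A$, with one-row tableaux of a common width at all sites. We extend it to every simple Lie algebra, with an arbitrary Dynkin node and an arbitrary positive parameter at each site and for the carrier. We also prove that the solution attracts every positive carrier that is sent repeatedly around the chain. This gives commuting invertible time evolutions with a Lax representation on the whole positive phase space. In type $A$ the result covers inhomogeneous chains of arbitrary rectangles, a case which Takagi and Yoshikawa left open. The proof replaces the positivity of matrix entries by the real-rootedness of generalized minors.
\end{abstract}

\section{Introduction}
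\subsection{Backgrounds and main results}

A box-ball system evolves by letting a carrier pass through a row of sites, each of which scatters it by a combinatorial $R$-matrix. To close the row into a ring, one needs a carrier that comes back unchanged. Beyond the simplest case \cite{KTT}, such a carrier may fail to exist, or may fail to determine the outcome. Takagi and Yoshikawa \cite{TY} found that this defect disappears when crystals are replaced by geometric crystals \cite{BK}.

Let $g^{(k)}(x,l;z)$ be Frieden's $n\times n$ matrix \cite{F1,F2}, recalled in section \ref{sec:A}. It depends on a point $x$ of the totally positive Grassmannian $\Gr(k,n)_{>0}$, a parameter $l>0$ and a loop parameter $z$. It lifts the rectangular tableaux with $n-k$ rows, and $l$ lifts their width. The periodic boundary condition is the equation
\begin{equation}\label{eq:A}
\prod_{j=1}^L g^{(k_j)}(x_j,s_j;z)\cdot g^{(k)}(v,l;z)
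=g^{(k)}(v,l;z)\cdot\prod_{j=1}^L g^{(k_j)}(x'_j,s_j;z),
\end{equation}
where the products are ordered from left to right.

\begin{proposition}[\cite{TY}]\label{pr:TY}
Suppose that $k_1=\dots=k_L=n-1$ and $s_1=\dots=s_L>0$. For all $k$, all $l>0$ and all totally positive $x_1,\dots,x_L$, equation \eqref{eq:A} has exactly one totally positive solution $(v,x'_1,\dots,x'_L)$.
\end{proposition}

The resulting dynamical systems were named \emph{closed geometric crystal chains}, and their extension to inhomogeneous chains of general rectangles was proposed as a problem in \cite{TY}. The sequel \cite{T22} studies continuum limits for one-row sites. Outside type $A$, geometric $R$-matrices for the analogues of one-row tableaux were constructed in \cite{KOTY,KNO}. We know of no analogue of Proposition \ref{pr:TY} there.

In this paper we remove the restrictions on the shapes, on the widths and on the Lie type. For each node $k$ of a simple Lie algebra and each $l>0$, we construct a connected manifold $\Omega(k,l)$ of `positive' polynomial loops, of dimension $\sum_{\alpha>0}\langle\alpha,\omega_k^\vee\rangle$. The node need not be minuscule. In type $A$ this manifold consists exactly of the matrices $g^{(k)}(x,l;z)$ with $x$ totally positive (Proposition \ref{pr:A}). Our main result, Theorem \ref{th:main}, says that for all $b_j\in\Omega(k_j,s_j)$ the equation
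\begin{equation}\label{eq:main}
b_1\cdots b_L\,v=v\,b'_1\cdots b'_L
\end{equation}
has exactly one solution with $v\in\Omega(k,l)$ and $b'_j\in\Omega(k_j,s_j)$. Moreover, $v$ is the limit of any positive carrier that is sent around the chain again and again. The maps $(b_j)\mapsto(b'_j)$, for all $k$ and $l$, are commuting homeomorphisms of the phase space.

The proof in \cite{TY} applies the Perron-Frobenius theorem to compound matrices, whose positivity comes from planar networks, and then recognizes a positive carrier by its Pl\"ucker coordinates. We keep the idea that the carrier is a dominant eigenvector, but both steps have to be replaced. We define positivity by asking certain minors to have real zeros, lying on opposite half-lines for adjacent nodes, and deduce the dominant eigenvalue from the maximum principle. This only places the candidate carrier in the closure of $\Omega(k,l)$. To exclude the boundary we show that the iterated carriers approach the candidate exponentially fast, while their size grows at most polynomially. The estimate behind this, Lemma \ref{le:growth}, is the central step.

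Several tools come from earlier work. Our loops take values in Vinberg's monoid \cite{Vi}, and are multiplicative Higgs fields on the projective line in the sense of \cite{HM,EP}. The coordinates in Proposition \ref{pr:S} are a real form of the monopole coordinates of \cite{FKMM,GKLO}; see \cite{FKRD} for the trigonometric version. Positive measures on alternating half-lines are familiar from Nikishin systems \cite{Ni}. Proposition \ref{pr:PF} is related in type $A$ to the Harnack property of dimer spectral curves \cite{KOS}, and for the cyclic element to the eigenvalue analysis of \cite{MRV}. Its proof uses the normal family method of \cite{So}. The base point of $\Omega(k,l)$ generalizes the cyclically symmetric point of the positive Grassmannian \cite{Ka}, and we reach it by a flow similar to that of \cite{GKL}.

\subsection{Outline}
Section \ref{sec:2} treats loops whose degrees satisfy an integrality condition. For these, positivity has an explicit description, and all the analysis is done there. In section \ref{sec:3} we remove the condition, define the dynamical systems, establish their properties and specialize them to rectangular tableaux. Section \ref{sec:4} lists what remains open.

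\subsection{Notation}
Let $\mathfrak g$ be a split real simple Lie algebra of rank $r$ and Coxeter number $h$. Let $G$ be its simply connected group, with maximal torus $T$ and maximal unipotent subgroups $U^\pm$. The symbols $e_i,f_i,\alpha_i,\alpha_i^\vee,\omega_i,\omega_i^\vee$ $(1\le i\le r)$ have their usual meanings. We put $x_i(a)=\exp(ae_i)$, $y_i(a)=\exp(af_i)$ and $\rho^\vee=\sum\omega_i^\vee$, and define integers $m_{ij}\ge0$ by $2\omega_i-\alpha_i=\sum_{j\ne i}m_{ij}\omega_j$. The Dynkin diagram is a tree, so we can fix signs $\ve_i=\pm1$ that are opposite at adjacent nodes. Put
\[
\cD_i=\C\setminus\{z\in\R\mid \ve_iz\le0\}.
\]

Let $V_i$ be the $i$th fundamental representation, $u_i$ its highest weight vector, and $u_i^*$ the corresponding coordinate. Let $\delta(t_1,\dots,t_r)$ act on the weight space $\omega_i-\sum n_j\alpha_j$ of each $V_i$ by $\prod t_j^{n_j}$. The role of ${\rm GL}_n$ is played by the reductive group $\bG=G\rtimes\{\delta(t)\}$. Its maximal torus is $\bT=T\times\{\delta(t)\}$, and $\bB^-=U^-\bT$. It has $r$ `determinants' $d=(d_1,\dots,d_r)$, given by $d_j(g\delta(t))=t_j$ for $g\in G$. Its centre consists of the elements $c(t)=t\,\delta(\alpha_1(t),\dots,\alpha_r(t))$ with $t\in T$, and $c(t)$ acts on $V_i$ by the scalar $\omega_i(t)$.

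For $g\in\bG$, let $\left(\begin{smallmatrix}A_i&B_i\\C_i&D_i\end{smallmatrix}\right)$ be the block of its matrix on $V_i$ that belongs to the weight vectors $u_i,f_iu_i$. If no $A_i$ vanishes, there is a Gauss decomposition $g=n_-\tau n_+$ with $n_\pm\in U^\pm$ and $\tau=\delta(d(g))\prod\alpha_i^\vee(A_i)$. The coefficient of $f_i$ in $\log n_-$ is $C_i/A_i$. The coefficient $\chi_i(n_+)$ of $e_i$ in $\log n_+$ is $B_i/A_i$. This decomposition gives the identity (cf.\ \cite[Theorem 1.17]{FZ})
\begin{equation}\label{eq:FZ}
A_iD_i-B_iC_i=\kappa_i,\qquad \kappa_i:=d_i\prod_{j\ne i}A_j^{m_{ij}}.
\end{equation}

A \emph{loop} is an element of $\bG(\R(z))$. It is \emph{polynomial} if its matrix entries on all $V_i$ are polynomials. We write $\cO_q$ and $K_q$ for the holomorphic and the meromorphic germs at $q$, taken to be real when $q$ is real. An element of $\bG(K_q)$ is \emph{integral} if its entries lie in $\cO_q$. If in addition its determinants are units, it lies in $\bG(\cO_q)$.

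We use two classical theorems. First, if $e_0\neq0$ is a lowest root vector, then $e_0+e_1+\dots+e_r$ is regular semisimple, and some homogeneous invariant polynomial of degree $h$ does not vanish on it \cite{Ko}. Second, the centralizer of a semisimple element of $G(\C)$ is connected \cite{St}.

\section{The case of balanced types}\label{sec:2}
\subsection{Polynomial loops and their lattices}

A \emph{type} is a tuple $Z=(Z_1,\dots,Z_r)$ in which $Z_i$ is a product of factors $l-\ve_iz$ with $l>0$. Types are multiplied componentwise. We write $(k,l)$ for the type with $Z_k=l-\ve_kz$ and all other components $1$. The numbers
\[
a_i=\sum_j\langle\omega_i,\omega_j^\vee\rangle\deg Z_j
\]
are all positive unless $Z=1$, and they satisfy $\deg Z_i=2a_i-\sum_jm_{ij}a_j$. We call $Z$ \emph{balanced} if they are integers. We fix $N\geq1$ such that $Z^N$ is balanced for every $Z$. In this subsection the type is arbitrary.

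Let $p$ be a root of $Z$, that is, of some $Z_j$, and put $J(p)=\{j\mid Z_j(p)=0\}$. Then $p\in\cD_j$ for $j\in J(p)$. Let $P\subset G$ be the parabolic subgroup that stabilizes the lines $\C u_j$, $j\in J(p)$. A \emph{flag} at $p$ is a real holomorphic germ $F$ with values in $G/P$. Every $g\in\bG(K_p)$ defines a flag $\fl g$, made of the lines spanned by $g(z)u_j$. Given $F$, choose $k\in G(\cO_p)$ with $\fl k=F$ and put
\[
F*Z=k\,\delta(Z)\,\bG(\cO_p).
\]
This coset does not depend on $k$, because $\delta(Z)^{-1}P(\cO_p)\delta(Z)\subset G(\cO_p)$. It depends smoothly on a finite jet of $F$.

These cosets form an orbit $Y_p$ of $G(\cO_p)$ in the affine Grassmannian. It is a semialgebraic manifold of dimension $\sum_{\alpha>0}\sum_j\langle\alpha,\omega_j^\vee\rangle\operatorname{ord}_pZ_j$; see \cite[\S2.1]{Zh} for this and for the Cartan decomposition used below. Thus $Y(Z)=\prod_pY_p$ has dimension $2\sum_ia_i$.

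\begin{lemma}\label{le:flag}
Let $g,g'\in\bG(K_p)$ be integral, with $d(g)=Z$. If $(gg')(p)u_j\ne0$ for all $j\in J(p)$, then $g\,\bG(\cO_p)=\fl{gg'}*Z$.
\end{lemma}
\begin{proof}
By the Cartan decomposition, $g=k_1\delta(Z)(z-p)^\beta k_2$ with $k_1,k_2\in G(\cO_p)$, where $\beta=\sum\beta_i\alpha_i^\vee$ satisfies $\langle\alpha_j,\beta\rangle\le\operatorname{ord}_pZ_j$ for all $j$. The least order of an entry of $g$ on $V_i$ is $\beta_i$. Hence all $\beta_i\ge0$, and $\beta_j=0$ for $j\in J(p)$. For the other $j$ we have $\langle\alpha_j,\beta\rangle\le0$. Therefore $(\beta,\beta)\le0$, and $\beta=0$.

Choose $k'\in G(\cO_p)$ with $\fl{k'}=\fl{g'}$. For $j\in J(p)$ the vector $g'u_j$ is a holomorphic multiple of $k'u_j$, so $(gk')(p)u_j\ne0$. At $z=p$ the operator $\delta(Z)$ projects $V_j$ onto $\C u_j$, so $A_j(k_2k')(p)\ne0$. This means that $k_2k'=nb$, with $b\in P(\cO_p)$ and with $n$ a holomorphic germ in the unipotent radical opposite to $P$. The germ $n'=\delta(Z)n\delta(Z)^{-1}$ is holomorphic as well, and $gk'=k_1n'\delta(Z)b$. Thus $\fl{gg'}=\fl{k_1n'}$, and the claim follows.
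\end{proof}

A polynomial loop $g$ with $d(g)=Z$ is called \emph{exact} if $g(p)\ne0$ on $V_j$ for all roots $p$ and all $j\in J(p)$. Lemma \ref{le:flag} then applies with a generic constant $g'$. So the \emph{lattice} $[g]=(g\,\bG(\cO_p))_p$ is a point of $Y(Z)$, and it depends continuously and semialgebraically on the coefficients of $g$.

Let $\cI$ be the group of holomorphic $\bG$-valued germs at $\infty$ whose value there lies in $U^+$. For a loop $\pi$ we put
\[
M(Z,\pi)=\{\text{polynomial loops }g\mid d(g)=Z,\ g(0)\in\bB^-,\ \pi^{-1}g\in\cI\}.
\]
The entries of these loops have bounded degree. So $M(Z,\pi)$ is a closed algebraic subset of a finite-dimensional real vector space, on which we fix a norm.

\begin{lemma}\label{le:open}
The map $g\mapsto[g]$ is a homeomorphism from the set of exact elements of $M(Z,\pi)$ onto an open subset of $Y(Z)$.
\end{lemma}
\begin{proof}
If $[g]=[g']$, then $g^{-1}g'$ is holomorphic on the Riemann sphere. It is therefore a constant in $\bB^-\cap U^+=\{1\}$.

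It remains to show that the map is open. Let $X$ run over the small real $\mathfrak g$-valued polynomials of a fixed large degree with $X(0)=0$. The points $e^X[g]$ fill a neighbourhood of $[g]$. Take a circle around $0$ that encloses the roots of $Z$. An absolutely convergent $\mathfrak g$-valued Fourier series on it splits uniquely into two parts: one holomorphic inside with value at $0$ in $\operatorname{Lie}(U^-T)$, and one holomorphic outside with value at $\infty$ in $\operatorname{Lie}U^+$. By the inverse function theorem there is a corresponding factorization $g^{-1}e^Xg=k_\infty k_0^{-1}$ near the identity. It is unique, hence real, and it is continuous in $X$. The function $g'=e^Xgk_0=gk_\infty$ has entire entries of polynomial growth. So it lies in $M(Z,\pi)$, it is close to $g$, and $[g']=e^X[g]$.
\end{proof}

\subsection{Definition of the positive loops}

For the rest of section \ref{sec:2} the types $Z,Z'$ are balanced. Let $c_Z$ be the central loop that acts on $V_i$ by $(\ve_iz)^{a_i}$. Since the signs alternate, $d_i(c_Z)=(-\ve_iz)^{\deg Z_i}$ is the leading term of $Z_i$. We put $M(Z)=M(Z,c_Z)$ and $\bar g=c_Z^{-1}g$. Clearly $M(Z)M(Z')\subset M(ZZ')$.

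For $g\in M(Z)$, the polynomial $A_i$ is monic of degree $a_i$ in $\ve_iz$, and $A_i(0)\neq0$. Also $\deg C_i<a_i$, $\deg B_i\le a_i$ and $B_i(0)=0$. We call $g$ \emph{positive} if, for every $i$,
\begin{equation}\label{eq:St}
\frac{C_i}{A_i}=\sum_{m=1}^{a_i}\frac{c_{im}}{\ve_iz+w_{im}},
\qquad 0<w_{i1}<\dots<w_{ia_i},\quad c_{im}>0 .
\end{equation}
Let $S(Z)$ be the set of positive loops in $M(Z)$, and let $S$ be the union of all $S(Z)$.

For a positive loop, $A_i$ has no zero in $\cD_i$, so the loop is exact. Because the signs alternate, $\kappa_i>0$ wherever $\ve_iz\le0$. By \eqref{eq:FZ}, $B_i$ is the unique polynomial of degree at most $a_i$ with
\begin{equation}\label{eq:B}
B_i(0)=0,\qquad B_iC_i+\kappa_i\equiv0\pmod{A_i}.
\end{equation}
Comparing signs at the zeros of $A_i$, we find that $B_i/A_i=\sum_mb_{im}\ve_iz/(\ve_iz+w_{im})$ with $b_{im}>0$. In particular,
\begin{equation}\label{eq:chi}
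\chi_i(\bar g(\infty))>0\qquad\text{for all $i$ and all }g\in S\setminus\{1\}.
\end{equation}

The set $S$ is stable under conjugation by the identity component $T_{>0}$ of $T(\R)$. It is also stable under the rescaling $g\mapsto g^{[s]}$ for $s>0$, where $g^{[s]}(z)$ acts on $V_i$ by $s^{a_i}g(z/s)$. Rescaling multiplies all the parameters $l$, $w_{im}$, $c_{im}$ by $s$.

\begin{example}
Let $\mathfrak g=\mathfrak{sl}_3$ and $(\ve_1,\ve_2)=(1,-1)$. The cube of the one-row matrix with all variables equal to $1$ is
\[
\begin{pmatrix}1&0&z\\1&1&0\\0&1&1\end{pmatrix}^3
=\begin{pmatrix}1+z&3z&3z\\3&1+z&3z\\3&3&1+z\end{pmatrix}.
\]
Its type is $(1,(1+z)^3)$. We have $C_1/A_1=3/(z+1)$ and $C_2/A_2=(3-6z)/(z^2-7z+1)$, and both are of the form \eqref{eq:St}.
\end{example}

\begin{proposition}\label{pr:S}
\begin{enumerate}
\item[(i)] In a continuous family $g_t\in M(Z_t)$, with types $Z_t$ of fixed degrees, positivity is an open and closed condition on $t$.
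\item[(ii)] The numbers $(w_{im},c_{im})$ define a homeomorphism from $S(Z)$ onto the domain specified in \eqref{eq:St}. Thus $S(Z)\cong\R^{2\sum a_i}$ is a connected component of $M(Z)$.
\item[(iii)] $S(Z)S(Z')\subset S(ZZ')$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Openness is clear. For a limit of positive loops, the zeros of each $A_i$ satisfy $\ve_iz<0$, since $A_i(0)\ne0$. So $\kappa_i>0$ at these zeros, and $A_i,C_i$ are coprime by \eqref{eq:FZ}. Before the limit, the zeros of $C_i$ separate those of $A_i$. Hence in the limit no two zeros of $A_i$ merge and no residue vanishes.

(ii) We use the following form of the Mittag-Leffler theorem. Let $U$ be a unipotent group, and let $y_q\in U(K_q)$ for $q\in\C$ be given, almost all equal to $1$. Then there is a rational $U$-valued function $n$, regular at $\infty$, such that $ny_q^{-1}$ is regular at $q$ for all $q$. It is unique up to a constant left factor. This follows from partial fractions by induction along a central series.

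Given $(w_{im},c_{im})$, define $A_i,C_i$ by \eqref{eq:St} and $B_i$ by \eqref{eq:B}, and put $\tau=\delta(Z)\prod\alpha_i^\vee(A_i)$. For $q\in\C$ let $I=\{i\mid A_i(q)=0\}$. The nodes of $I$ have the same sign, so they are pairwise non-adjacent, and $\kappa_i(q)\ne0$ for $i\in I$. Put
\[
y_q=\prod_{i\in I}y_i(C_i/A_i),\qquad x_q=\prod_{i\in I}x_i(B_i/A_i).
\]
There are unique loops $n_\pm$ in $U^\pm$, regular at $\infty$, such that
\begin{equation}\label{eq:ML}
n_-y_q^{-1}\text{ and }x_q^{-1}n_+\text{ are regular at each }q,\qquad n_-(\infty)=1,\quad n_+(0)=1 .
\end{equation}
Now $y_q\tau x_q$ is the product of the integral element $\delta(Z)\prod_{j\notin I}\alpha_j^\vee(A_j)$ and of the elements
\[
\begin{pmatrix}A_i&B_i\\ C_i/\kappa_i&(B_iC_i+\kappa_i)/(\kappa_iA_i)\end{pmatrix}
\]
of the commuting subgroups ${\rm SL}_2$ attached to $i\in I$. These are regular at $q$ by \eqref{eq:B}. So $g=n_-\tau n_+$ is a polynomial loop. It lies in $M(Z)$ by the normalizations in \eqref{eq:ML}, and it has the prescribed data.

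Conversely, let $g=n_-\tau n_+\in S(Z)$ have these data. Then $n'=n_-y_q^{-1}$ lies in the unipotent radical of the negative parabolic subgroup whose Levi subgroup has the nodes $I$. The vectors $n'u_j=gu_j/A_j$ with $j\notin I$ are regular at $q$. The orbit map $n'\mapsto(n'u_j)_{j\notin I}$ of this unipotent group is injective, hence a closed embedding. So $n'$ is regular at $q$. The same argument with rows applies to $n_+$, and the two normalizations follow from $g\in M(Z)$. Thus \eqref{eq:ML} holds, and $g$ is unique.

We have obtained a continuous bijection. By (i) and Lemma \ref{le:open}, $S(Z)$ is a manifold of dimension $2\sum a_i$. Invariance of domain shows that the bijection is a homeomorphism.

(iii) Let $g\in S(Z)$ and $g'\in S(Z')$. By (i) it suffices to show that $gg'^{[s]}$ is positive for small $s$. Let $s\to0$. For fixed $z\ne0$ we have $\bar g(z)\bar g'(z/s)u_i\to\bar g(z)u_i$. This gives $a_i$ simple real poles of the function $C_i/A_i$ of the product, close to those of $g$ and with residues of the required sign. In the variable $y=z/s$, the product tends up to scalars to $g(0)g'(y)$. Since $g(0)\in\bB^-$, the minor $A_i$ of this limit is a nonzero multiple of $A_i(g')$, and
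\[
\frac{C_i}{A_i}(g(0)g')=\frac{C_i}{A_i}(g(0))+\frac{D_i}{A_i}(g(0))\,\frac{C_i}{A_i}(g').
\]
Here $D_i/A_i=\kappa_i/A_i^2>0$ at $g(0)$. This gives $a'_i$ further poles of the required kind, of size $O(s)$. Together these are all the $a_i+a_i'$ zeros of $A_i$.
\end{proof}

\subsection{An estimate for left factors}

For $g\in S$ write
\[
\bar g=\bigl(1+X(g)z^{-1}+O(z^{-2})\bigr)\,n(g),\qquad n(g)\in U^+,\quad X(g)\in\operatorname{Lie}\bG .
\]
Then $n(gg')=n(g)n(g')$ and $X(gg'^{[s]})=X(g)+s\Ad(n(g))X(g')$. Define a linear form by $\sigma_i(X)=\ve_iu_i^*(Xu_i)$. The expansion of $A_i$ at infinity shows that $\sigma_i(X(g))=\sum_mw_{im}\ge0$. Applying this to $gg'^{[s]}$ and letting $s\to\infty$, we obtain
\begin{equation}\label{eq:cone}
\sigma_i\bigl(\Ad(n(g))X(g')\bigr)\ge0\qquad(g,g'\in S).
\end{equation}

\begin{lemma}\label{le:dense}
\begin{enumerate}
\item[(i)] The elements $X(g)$, $g\in S$, span $\operatorname{Lie}\bG$ modulo its centre.
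\item[(ii)] There is a real lowest root vector $e_0\neq0$ with the following property. Put
\[
\Lambda(z)=e_1+\dots+e_r+z^{-1}e_0 .
\]
For each $t>0$ there are $g_\nu\in S$ such that $\bar g_\nu\to e^{t\Lambda}$ locally uniformly on $\C^\times$, and the roots of their types tend to $0$.
\item[(iii)] For $z_0\notin\R$, the Zariski closure of $\{\bar g(z_0)\mid g\in S\}$ contains $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that the Zariski closure of a subsemigroup of an algebraic group is a subgroup.

(i) The closure of $n(S)$ is normalized by $T$, and no $\chi_i$ vanishes on it by \eqref{eq:chi}. So it is $U^+$, and the span of the $X(g)$ is stable under $U^+$. For $b\in U^-$ near $1$, choose $k\in U^-T$ near $1$ with $b\,n(g)k\in U^+$. Then $bgk\in M(Z)$ is close to $g$, hence positive, and $X(bgk)=\Ad(b)X(g)$. So the span is stable under $U^-$ as well. It is not central, since the coefficient of $f_i$ in $X(g)$ is $\ve_i\sum_mc_{im}$. As $\mathfrak g$ is simple, (i) follows.

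(ii) By (i), some $X(g)$ has a nonzero lowest root component $e_0$. After a conjugation by $T_{>0}$ we may assume that $\chi_i(n(g))=1$ for all $i$. Put $g_s=\Ad(s^{\rho^\vee})g^{[s^h]}$. The lowest root is the only root of height $1-h$, so $\bar g_s=1+s\Lambda+O(s^2)$ locally uniformly on $\C^\times$. Now take the powers $g_s^{\lfloor t/s\rfloor}$ with $s\to0$.

(iii) The Lie algebra of the closure is stable under $T$ and contains $\Lambda(z_0)$. It therefore contains $e_0,\dots,e_r$, which generate $\mathfrak g$.
\end{proof}

We fix $e_0$ from now on. By rescaling, any positive multiple of it would do as well.

\begin{lemma}\label{le:growth}
For each $Z$ there is a constant $C$ such that
\[
\|g\|\le C\bigl(1+\|n(gg')\|+\|X(gg')\|\bigr)^C
\]
for all $g\in S(Z)$ and all $g'\in S$, of whatever type.
\end{lemma}
\begin{proof}
\emph{(A bound for $n(g)$.)} For $n=\exp(\sum_{\beta>0}\gamma_\beta e_\beta)$ put $|n|=\sum|\gamma_\beta|^{1/\operatorname{ht}\beta}$. We claim that $|n|/\sum_i\chi_i(n)$ is bounded on $n(S)\setminus\{1\}$.

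Suppose not. The closure $\mathcal N$ of $n(S)$ in $U^+(\R)$ is a semigroup stable under $T_{>0}$. Conjugating by $s^{\rho^\vee}$ and passing to a limit, we find $n\in\mathcal N$ with $|n|=1$ and all $\chi_i(n)=0$. Take a generic strictly dominant real coweight $\nu$. Among the roots with $\gamma_\beta\neq0$, let $\beta$ be the one that minimizes $\langle\beta,\nu\rangle$. It is not simple. For $t>0$ and $s\to0$,
\[
\Ad(s^\nu)\,n^{\lfloor ts^{-\langle\beta,\nu\rangle}\rfloor}\longrightarrow\exp(t\gamma_\beta e_\beta),
\]
so the limit lies in $\mathcal N$. Normalize $f_\beta$ by $[e_\beta,f_\beta]=\beta^\vee$. By Lemma \ref{le:dense}(i), some $X\in X(S)$ contains $f_\beta$ with a coefficient $\xi\ne0$. Since $2\beta$ is not a root, \eqref{eq:cone} gives
\[
0\le\sigma_i\bigl(\Ad(\exp(t\gamma_\beta e_\beta))X\bigr)
=\sigma_i(X)+t\,\ve_i\gamma_\beta\xi\,\langle\omega_i,\beta^\vee\rangle
\]
for all $i$ and all $t>0$. So $\ve_i\gamma_\beta\xi>0$ for every node $i$ in the support of $\beta$. This is impossible, because the support contains two adjacent nodes.

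The claim is proved. Since $0\le\chi_i(n(g))\le\chi_i(n(gg'))$, it bounds $\|n(g)\|$ by a polynomial in $\|n(gg')\|$.

\emph{(A bound for $g$.)} Fix $\phi,\psi\in S$. Then
\[
\sigma_i(X(\phi g\psi))=\sigma_i(X(\phi))+\sigma_i\bigl(\Ad(n(\phi))X(g)\bigr)+\sigma_i\bigl(\Ad(n(\phi g))X(\psi)\bigr).
\]
The last term is polynomially bounded by the first part of the proof. The middle term is at most $\sigma_i(\Ad(n(\phi))X(gg'))$, because the difference is $\sigma_i(\Ad(n(\phi g))X(g'))\ge0$. The left side is the sum of the absolute values of the zeros of the monic polynomial $A_i(\phi g\psi)$. Hence all coefficients of this polynomial obey a bound of the required form.

These coefficients are linear forms in the matrix of $g$ on $V_i$. As $\phi$ and $\psi$ vary, they separate the $\operatorname{End}(V_i)$-valued polynomials of degree at most $a_i$, by Lemma \ref{le:dense}(iii) and the irreducibility of $V_i$. Finitely many of them already do so, and the lemma follows.
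\end{proof}

\begin{corollary}\label{co:fact}
Multiplication $S(Z)\times S(Z')\to S(ZZ')$ is a homeomorphism.
\end{corollary}
\begin{proof}
By Lemma \ref{le:flag} the product $gg'$ determines $[g]$, and by Lemma \ref{le:open} it then determines $g$. So the map is injective. If $gg'$ stays bounded, so does $g$ by Lemma \ref{le:growth}. So does $g'=g^{-1}(gg')$, as one sees by evaluating it at finitely many non-real points. Hence the map is proper. It is a map between manifolds of equal dimension, so it is both open and closed. Finally, its target is connected.
\end{proof}

\subsection{A substitute for the Perron-Frobenius theorem}

An eigenvalue is called \emph{dominant} if it is algebraically simple and its modulus is strictly larger than that of every other eigenvalue.

\begin{proposition}\label{pr:PF}
Let $\Gamma$ be either an element of $S\setminus\{1\}$ or the function $e^\Lambda$.
\begin{enumerate}
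\item[(i)] For $z\in\cD_i$, the operator $\Gamma(z)$ has a dominant eigenvalue $E_i(z)$ on $V_i$.
\item[(ii)] Let $\Pi_i(z)$ be its spectral projection. For each $g\in S$ there is $\psi\in S$ such that $\Pi_i(z)g(z)\psi(z)u_i\ne0$ for all $i$ and all $z\in\cD_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $R_i(z)$ and $R'_i(z)$ be the spectral radii of $\Gamma(z)$ on $V_i$ and on $\bigwedge^2V_i$. They are continuous, and their logarithms are subharmonic \cite[\S6.4]{Ra}.

We first show that $\log R_i$ is harmonic on $\cD_i$. Let $\Gamma\in S(Z)$. Its eigenvalues on $V_i$ are the distinct branches $\mu_\nu$ of some algebraic functions. Let $P_\nu$ be their spectral projections. All ratios $\mu_\nu/\mu_{\nu'}$ tend to $1$ at infinity, since $\bar\Gamma(\infty)$ is unipotent. So none of them is constant for $\nu\neq\nu'$. By Lemma \ref{le:dense}(iii) we can choose $\phi,\psi\in S$ such that no $u_i^*(\phi P_\nu\psi u_i)$ vanishes at a given generic point. Then, on a dense set of $z$, these algebraic functions are nonzero and the moduli $|\mu_\nu|$ are nonzero and distinct. On that set,
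\[
\frac1m\log|A_i(\phi\Gamma^m\psi)|\longrightarrow\log R_i\qquad(m\to\infty).
\]
The functions on the left are harmonic on $\cD_i$ by Proposition \ref{pr:S}(iii), and they are locally uniformly bounded above. By Harnack's theorem a subsequence converges to a harmonic function. By continuity this function is $\log R_i$. The same conclusion for $\Gamma=e^\Lambda$ follows by taking the limit in Lemma \ref{le:dense}(ii).

We have $R'_i\le R_i^2$, with strict inequality exactly when there is a dominant eigenvalue. The function $\log R'_i-2\log R_i$ is subharmonic on $\cD_i$. By the maximum principle, either (i) holds or $R_i'=R_i^2$ throughout $\cD_i$. We exclude the second possibility.

The element $\Lambda(z)$ is conjugate to $z^{-1/h}\Lambda(1)$, which is regular semisimple. So for generic $z$ no root takes a purely imaginary value on it, and $e^{\Lambda(z)}$ has a dominant eigenvalue.

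Now let $\Gamma\in S(Z)$. For $z\notin\R$, conjugate the semisimple part of $\Gamma(z)$ to an element $\tau\in\bT$ with $|\alpha_j(\tau)|\ge1$ for all $j$. Its two largest eigenvalues on $V_i$ are $A_i(\tau)$ and $D_i(\tau)$. So $R'_i=|Z_i|\prod_jR_j^{m_{ij}}$ by \eqref{eq:FZ}. The second possibility would give, by continuity,
\[
2\log R_i=\log|Z_i|+\sum_{j\neq i}m_{ij}\log R_j\qquad\text{on }\C .
\]
The right side is harmonic near the half-line $\ve_iz<0$. Hence $\log R_i$ would be harmonic on $\C^\times$, and then on $\C$, since $\Gamma(0)$ is invertible. But $\log R_i=a_i\log|z|+o(1)$ at infinity with $a_i>0$, which contradicts the mean value property.

(ii) Choose $\phi,\psi\in S$ such that none of the functions $u_i^*(\phi\,\Pi_ig\psi u_i)$ vanishes at a given non-real point. On $\cD_i$ this function is the locally uniform limit of $E_i^{-m}A_i(\phi\Gamma^mg\psi)$. It is therefore a limit of functions without zeros; for $\Gamma=e^\Lambda$ we use Lemma \ref{le:dense}(ii) once more. By Hurwitz's theorem it has no zero.
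\end{proof}

Let $W$ be any type, balanced or not, and let $p$ be a root of $W$. By the proposition, the flags $\fl{\Gamma^mg\psi}$ converge uniformly near $p$, exponentially fast in $m$. The limit $F_\Gamma$ consists of the dominant eigenlines in $V_j$, $j\in J(p)$. Taking all roots together, we have
\begin{equation}\label{eq:conv}
\fl{\Gamma^mg\psi}*W\longrightarrow F_\Gamma*W\qquad\text{exponentially fast in }Y(W).
\end{equation}
For $\Gamma=e^\Lambda$ we write $F_\Lambda$ in place of $F_\Gamma$.

\section{The case of general types}\label{sec:3}
\subsection{Definition of the site spaces and the $R$-matrices}

Every type is balanced for $G_2$, $F_4$ and $E_8$, but in type $A$ no single site is. We reach the general case through a commuting family of base points.

\begin{lemma}\label{le:vac}
There are polynomial loops $o_Z$, one for each type, with $o_Zo_{Z'}=o_{ZZ'}$ and the following properties.
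\begin{enumerate}
\item[(i)] $d(o_Z)=Z$ and $o_Z(0)\in U^-c(T_{>0})$. The loop $o_Z$ commutes with $\Lambda$ and normalizes $\cI$.
\item[(ii)] $o_Z$ is exact, and $[o_Z]=F_\Lambda*Z$.
\item[(iii)] If $Z$ is balanced, then $o_Z\in S(Z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\eta=e^{2\pi\sqrt{-1}/h}$ and $\hat g(\zeta)=\Ad(\zeta^{-\rho^\vee})g(\zeta^h)$, so that $\hat\Lambda(\zeta)=\zeta^{-1}\Lambda(1)$. The rational functions of the form $\hat g$ are those with the symmetry $\hat g(\eta\zeta)=\Ad(\eta^{-\rho^\vee})\hat g(\zeta)$. All roots satisfy $0<|\operatorname{ht}\alpha|<h$. Looking at the root coordinates in the Gauss decomposition, we see two things. First, $g\in\cI$ if and only if $\hat g(\infty)=1$. Second, if $\hat g(0)=\tau\in\bT$, then $g$ is regular at $0$ and $g(0)\in U^-\tau$.

(i) Consider the type $(k,l)$ and put $p=\ve_kl$. For each $\xi$ with $\xi^h=p$, choose $y_\xi\in G(\C)$ such that $\Ad(y_\xi^{-1})(\xi^{-1}\Lambda(1))$ lies in $\operatorname{Lie}T(\C)$ and has dominant real part. Put
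\[
\mu_\xi(t)=y_\xi\,\delta(1,\dots,t,\dots,1)\,y_\xi^{-1},
\]
with $t$ in the $k$th place. By Proposition \ref{pr:PF}(i), $\alpha_k$ is strictly positive on this real part. So $y_\xi$ is unique up to the Levi subgroup of the other nodes, and $\mu_\xi$ does not depend on the choice. In particular, $\mu_{\eta\xi}=\Ad(\eta^{-\rho^\vee})\mu_\xi$, and complex conjugation takes $\mu_\xi$ to $\mu_{\bar\xi}$. All $\mu_\xi$ take values in the maximal torus of $\bG$ that centralizes $\Lambda(1)$. Hence
\begin{equation}\label{eq:vac}
\hat o_{(k,l)}(\zeta)=c(l^{\omega_k^\vee})\prod_{\xi^h=p}\mu_\xi(1-\zeta/\xi)
\end{equation}
defines a real polynomial loop. It commutes with $\Lambda$, has determinants $(k,l)$, and has the required value at $0$. These loops commute with each other, and we define $o_Z$ as their product over the factors of $Z$.

The cocharacter $\prod_\xi\mu_\xi$ is fixed by $\Ad(\eta^{\rho^\vee})$, so it lies in $\bT$. It also commutes with $\Lambda(1)$, so it is central. Thus $\hat o_Z$ is a central cocharacter times a function that is regular and invertible at $\infty$. It follows that $o_Z$ normalizes $\cI$.

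(ii) On the dominant eigenline of $e^{\Lambda(z)}$ in $V_j$, the loop $o_{(k,l)}$ acts by a holomorphic function of $z\in\cD_j$. This function can vanish only at $z=p$. If $p\in\cD_j$, then at $\zeta=\xi$ the eigenline corresponds to $\C y_\xi u_j$. On this line $\mu_\xi$ acts trivially, and the other factors in \eqref{eq:vac} are invertible at $\zeta=\xi$. So the function has no zero. Now apply Lemma \ref{le:flag} to $g=o_Z$, taking for $g'$ a holomorphic lift of $F_\Lambda$ to $G$.

(iii) The central cocharacter in $\hat o_Z$ has determinants $\zeta^{h\deg Z_i}$, so it equals $\hat c_Z$ up to a constant. Hence $\hat c_Z^{-1}\hat o_Z$ has a value $\gamma\in G(\R)$ at infinity. This value is fixed by $\Ad(\eta^{\rho^\vee})$, whose group of fixed points is connected and therefore equal to $T$. It also commutes with $\Lambda(1)$. So $\gamma$ lies in the finite centre of $G$, and $o_Z\gamma^{-1}\in M(Z)$.

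Take any $g\in S(Z)$, and let $\bar g_\nu\to e^{m\Lambda}$ as in Lemma \ref{le:dense}(ii). By Corollary \ref{co:fact}, $g_\nu g=g'g''$ with $g'\in S(Z)$ and with $g''$ of the same type as $g_\nu$. For large $\nu$, the loop $g''$ is invertible at the roots of $Z$, so $[g']=\bar g_\nu[g]$. Therefore the closure of $[S(Z)]$ contains $e^{m\Lambda}[g]$, which equals $\fl{e^{m\Lambda}g\psi}*Z$ by Lemma \ref{le:flag}. By \eqref{eq:conv} it also contains $F_\Lambda*Z=[o_Z\gamma^{-1}]$. Since $S(Z)$ is closed in $M(Z)$, Lemma \ref{le:open} gives $o_Z\gamma^{-1}\in S(Z)$. Finally, all $A_i(0)$ are positive both for this loop and for $o_Z$, so $\gamma=1$.
\end{proof}

For an arbitrary type we now define
\[
\Omega(Z)=\text{the connected component of }M(Z,o_Z)\text{ that contains }o_Z .
\]
This is a closed semialgebraic set, and it is open in $M(Z,o_Z)$. For balanced $Z$ it equals $S(Z)$, by Lemma \ref{le:vac}(iii) and Proposition \ref{pr:S}(ii). We call its elements positive.

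\begin{proposition}\label{pr:fact}
The elements of $\Omega(Z)$ are exact, and $g\mapsto[g]$ identifies $\Omega(Z)$ with an open subset of $Y(Z)$. For all types $Z$ and $W$, multiplication $\Omega(Z)\times\Omega(W)\to\Omega(ZW)$ is a homeomorphism.
\end{proposition}
\begin{proof}
Since $o_W$ normalizes $\cI$, the set $\Omega(Z)\Omega(W)$ lies in $M(ZW,o_{ZW})$. It is connected and contains $o_{ZW}$, so it lies in $\Omega(ZW)$. In particular, every positive loop $g$ has a right multiple $go_{Z'}$ in $S$. This proves exactness, and Lemma \ref{le:open} gives the first assertion.

Let $g\in\Omega(Z)$ and $g'\in\Omega(W)$, and put $o=o_Z^{N-1}$, $o'=o_W^{N-1}$. By Lemma \ref{le:flag}, $[g]=\fl{gg'oo'}*Z$, so multiplication is injective. If $gg'$ stays bounded, so does $(og)(g'o')$. Both factors here lie in $S$, so they stay bounded by Corollary \ref{co:fact}. Thus multiplication is proper, and we conclude as in that corollary.
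\end{proof}

Consequently, for $b\in\Omega(Z)$ and $v\in\Omega(W)$ there is a unique pair $(v',b')\in\Omega(W)\times\Omega(Z)$ with $bv=v'b'$. The map $(b,v)\mapsto(v',b')$ is our $R$-matrix. It satisfies the Yang-Baxter relation, by the uniqueness of factorizations into three factors.

\begin{remark}
The geometric crystal operators of \cite{BK} for $1\le i\le r$ act on $\Omega(Z)$, $Z\ne1$. Evaluate $A_i,C_i,D_i$ at $g(0)$. By connectedness, $A_i$ and $D_i$ are positive. Then $C_i/A_i>0$ as well, because the same ratio for $g^N\in S$ is a positive multiple of it. For $t>0$ the loop
\[
x_i\bigl((t-1)A_i/C_i\bigr)\,g\,x_i\bigl((t^{-1}-1)D_i/C_i\bigr)
\]
lies in $M(Z,o_Z)$. It depends continuously on $t$, so it lies in $\Omega(Z)$.
\end{remark}

\subsection{Definition of the dynamical system}

Fix $L\geq1$, nodes $k_1,\dots,k_L$ and parameters $s_1,\dots,s_L>0$, and put $Z=\prod_j(k_j,s_j)$. A \emph{state} is a point $(b_1,\dots,b_L)$ of $\prod_j\Omega(k_j,s_j)$. By Proposition \ref{pr:fact} we may identify it with its Lax matrix $\cL=b_1\cdots b_L\in\Omega(Z)$. Since $\cL^N\in S$, the operator $\cL(z)$ has a dominant eigenvalue on $V_i$ for $z\in\cD_i$, with the same spectral projection as $\cL(z)^N$. We write $F_\cL$ for the corresponding flags.

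Let $W$ be any type. A carrier $v\in\Omega(W)$ that is scattered by $b_L,\dots,b_1$ in turn leaves the chain as the element $\Phi(v)\in\Omega(W)$ determined by
\[
\cL\,v=\Phi(v)\,\cL',\qquad \cL'\in\Omega(Z).
\]
The periodic boundary condition is $\Phi(v)=v$.

\begin{proposition}\label{pr:main}
The map $\Phi$ has a unique fixed point $v_*\in\Omega(W)$. It is determined by $[v_*]=F_\cL*W$, and $\Phi^m(v)\to v_*$ for every $v\in\Omega(W)$.
\end{proposition}
\begin{proof}
Let $v\in\Omega(W)$ and $v_m=\Phi^m(v)$. By induction, $\cL^mv=v_m\cL_m$ with $\cL_m\in\Omega(Z^m)$. Put $o=o_W^{N-1}$ and $y=F_\cL*W$.

\emph{(Exponential convergence.)} Choose $\psi$ by Proposition \ref{pr:PF}(ii), for $\Gamma=\cL^N$ and $g=vo$. At each root $p$ of $W$ the vectors $(\cL^mvo\psi)(p)u_j$, $j\in J(p)$, are nonzero. Lemma \ref{le:flag}, applied to the factorization $\cL^mvo\psi=v_m\cdot\cL_mo\psi$, gives
\[
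[v_m]=\fl{\cL^mvo\psi}*W .
\]
As in \eqref{eq:conv}, these points tend to $y$ exponentially fast.

\emph{(Polynomial growth.)} Let $m=N\nu$. In the equation $o\cL^mv=(ov_m)\cL_m$, both factors on the right lie in $S$, and the first has the fixed type $W^N$. For the left side we have
\[
\overline{o\cL^mv}=\bigl(o\,\bar\Gamma^\nu o^{-1}\bigr)\,\overline{ov}.
\]
Because $\bar\Gamma(\infty)$ is unipotent, each Taylor coefficient of $\bar\Gamma^\nu$ at infinity is a polynomial in $\nu$. The same is then true of $n(o\cL^mv)$ and $X(o\cL^mv)$. By Lemma \ref{le:growth}, $\|v_{N\nu}\|$ grows at most polynomially in $\nu$.

\emph{(Existence.)} Embed $Y(W)$ semialgebraically and smoothly in a Euclidean space, and put
\[
f(t)=\inf\{\|w\|\mid w\in\Omega(W),\ |[w]-y|\le t\}\qquad(t>0).
\]
Suppose that $y\notin[\Omega(W)]$. Since $\Omega(W)$ is closed and $w\mapsto[w]$ is continuous, $f(t)\to\infty$ as $t\to0$. The function $f$ is semialgebraic, so it has a Puiseux expansion at $0$ \cite{BCR}. Hence $f(t)\ge t^{-a}$ for some $a>0$ and all small $t$. By the first step, $\|v_m\|$ would then grow exponentially, contrary to the second step. So $y=[v_*]$ for some $v_*\in\Omega(W)$. By Proposition \ref{pr:fact}, $v_m\to v_*$ and $\Phi$ is continuous. Therefore $\Phi(v_*)=v_*$.

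\emph{(Uniqueness.)} The point $y$ does not depend on $v$. So every orbit of $\Phi$ converges to $v_*$, and there is no other fixed point.
\end{proof}

Taking $W=(k,l)$ and using Proposition \ref{pr:fact} to recover the sites, we arrive at the main result.

\begin{theorem}\label{th:main}
Let $\mathfrak g$ be any simple Lie algebra, let $k_1,\dots,k_L,k$ be any nodes, and let $s_1,\dots,s_L,l>0$. For all $b_j\in\Omega(k_j,s_j)$, equation \eqref{eq:main} has exactly one solution with $v\in\Omega(k,l)$ and $b'_j\in\Omega(k_j,s_j)$. The carrier $v$ is the limit of every orbit of $\Phi$. It is determined by a finite jet at $z=\ve_kl$ of the dominant eigenline of $b_1\cdots b_L$ on $V_k$.
\end{theorem}

No genericity is assumed, and the parameters are allowed to coincide. We define the \emph{time evolution} of type $W$ by the Lax equation
\begin{equation}\label{eq:Lax}
T_W(\cL)=v_*^{-1}\,\cL\,v_* .
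\end{equation}
For $W=(k,l)$ it is the map $(b_j)\mapsto(b'_j)$. It is continuous, because a dominant eigenline and its jets depend continuously on $\cL$.

\subsection{Properties of the dynamical system}
\subsubsection{Commutativity of the time evolutions.}
Let $v$ be the carrier of type $W$ for $\cL$, and let $v'$ be the carrier of type $W'$ for $T_W(\cL)$. Then $vv'\in\Omega(WW')$ and $\cL vv'=vv'\,T_{W'}T_W(\cL)$. The uniqueness in Proposition \ref{pr:main} gives
\[
T_{W'}\circ T_W=T_{WW'}=T_W\circ T_{W'} .
\]
For $W=(k_1,s_1)$ the carrier is $b_1$, and $T_W(\cL)=b_2\cdots b_Lb_1$. On a homogeneous chain this is the cyclic shift.

\subsubsection{Conservation laws.}
By \eqref{eq:Lax}, all coefficients of the characteristic polynomials of $\cL(z)$ on $V_1,\dots,V_r$ are conserved. So is the dominant eigenvalue of $\cL(\ve_kl)$ on $V_k$, which generalizes the lifted energy of paths of \cite{TY}. This eigenvalue is positive. Indeed, it is real, nonzero and continuous in $l>0$, and its limit points as $l\to0$ are eigenvalues of $\cL(0)$. The latter are positive because $\Omega(Z)$ is connected.

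\subsubsection{Invertibility.}
We generalize the reflection in the antidiagonal used in \cite{TY}. Let $w_0$ be the longest element of the Weyl group, and put $\alpha_{i^*}=-w_0\alpha_i$. There is an involutive anti-automorphism $\flat$ of $G$ with $x_i(a)^\flat=x_{i^*}(a)$, $y_i(a)^\flat=y_{i^*}(a)$ and $t^\flat=w_0(t)$ for $t\in T$. We extend it to $\bG$ by the identity on the centre. It preserves $d$, $\bB^-$, $\cI$ and every semisimple conjugacy class. The transpose of $g^\flat$ on $V_i$ defines a representation with the same character as $V_i$, so $\flat$ also preserves polynomial loops.

We have $e_0^\flat=\pm e_0$, so $\Lambda(1)^\flat=\Lambda(\pm1)$. An invariant of degree $h$ takes opposite nonzero values on $\Lambda(1)$ and $\Lambda(-1)$. So these two elements are not conjugate, and $\Lambda^\flat=\Lambda$. Hence $\flat$ preserves the torus that centralizes $\Lambda(z)$. It acts there as an element of the Weyl group, because it preserves conjugacy classes. That element fixes the regular element $\Lambda(z)$, so it is trivial.

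It follows that $o_Z^\flat=o_Z$, and that $\flat$ preserves each $\Omega(Z)$. Applying $\flat$ to $\cL v=v\cL'$ gives $\cL'^\flat v^\flat=v^\flat\cL^\flat$. Thus $\flat\circ T_W$ is an involution, and $T_W$ is a homeomorphism with
\[
T_W^{-1}=\flat\circ T_W\circ\flat .
\]

\subsection{The case of rectangular tableaux}\label{sec:A}

Let $G={\rm SL}_n$, $V_i=\bigwedge^i\C^n$ and $\ve_i=(-1)^{i-1}$. An element of $\bG$ is an $n\times n$ matrix $g$ together with nonzero numbers $d_j$ such that $\det g=\prod_jd_j^{n-j}$. It acts on $V_i$ by $\bigwedge^ig\big/\prod_{j<i}d_j^{i-j}$. If $e_0$ were a negative multiple of the matrix unit $E_{n1}$, then $e^{\Lambda(1)}$ would have no dominant eigenvalue on $V_1$. So we may take $e_0=E_{n1}$. Then $\Lambda=\Sigma^{-1}$, where $\Sigma=\sum_iE_{i+1,i}+zE_{1n}$.

Let $x\in\Gr(k,n)_{>0}$ have Pl\"ucker coordinates $P_I$. Indices are read modulo $n$, and $P_I=0$ if $I$ has fewer than $k$ elements. Frieden's matrix has the entries
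\begin{equation}\label{eq:Fr}
g^{(k)}(x,l;z)_{ij}=c_{ij}\frac{P_{[j-k+1,j-1]\cup\{i\}}}{P_{[j-k,j-1]}},
\end{equation}
where $c_{ij}=1$ for $j\le k$, $c_{ij}=l$ for $i\ge j>k$, and $c_{ij}=z$ otherwise. By \cite[Proposition 3.17]{F2}, its determinant is $(l-\ve_kz)^{n-k}$, its rank at $z=\ve_kl$ is $k$, and its first $k$ columns span $x$.

\begin{proposition}\label{pr:A}
$\Omega(k,l)=\{g^{(k)}(x,l;z)\mid x\in\Gr(k,n)_{>0}\}$.
\end{proposition}
\begin{proof}
Here $Y(k,l)$ is the real Grassmannian. By the properties just quoted, \eqref{eq:Fr} defines an exact polynomial loop of type $(k,l)$ with lattice $x$. One reads off from \eqref{eq:Fr} that it is lower triangular at $z=0$ and lies in $\Sigma^{n-k}\cI$.

Evaluating \eqref{eq:vac} on the eigenvectors of $\Sigma$ gives $o_{(k,l)}=\prod_\theta(\Sigma-\theta)$. Here $\theta$ runs over the $n-k$ solutions of $\theta^n=\ve_kl$ with the smallest real parts. So $o_{(k,l)}\in\Sigma^{n-k}\cI$ too, and the matrices \eqref{eq:Fr} lie in $M((k,l),o_{(k,l)})$.

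On $V_k$ the element $\Lambda(\ve_kl)$ acts by a nonnegative irreducible matrix. By the classical Perron-Frobenius theorem, the lattice of $o_{(k,l)}$ is therefore totally positive. By Lemma \ref{le:open}, the matrices \eqref{eq:Fr} form a connected open set that contains $o_{(k,l)}$. So this set lies in $\Omega(k,l)$, and it remains to see that it is closed there.

Normalize the Pl\"ucker coordinates as the maximal minors of the first $k$ columns, so that $P_{[n-k+1,n]}=1$. In a limit they remain nonnegative. The diagonal entries of $g(0)$ are, up to factors $l$, the ratios of consecutive cyclic minors $P_{[j-k+1,j]}$, and they remain nonzero. So all cyclic minors of the limit are positive. A totally nonnegative point with this property is totally positive \cite[\S\S16--17]{Po}.
\end{proof}

\begin{corollary}
Proposition \ref{pr:TY} holds for arbitrary $k_1,\dots,k_L\in\{1,\dots,n-1\}$ and arbitrary $s_1,\dots,s_L>0$.
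\end{corollary}

\section{Summary and Discussions}\label{sec:4}

We have shown that the periodic boundary condition of a closed geometric crystal chain has a unique positive solution for the loop group of every simple Lie algebra, with no restriction on the nodes or the parameters. The solution attracts all positive carriers, and it defines commuting invertible time evolutions. In type $A$ this extends the theorem of \cite{TY} to inhomogeneous chains of arbitrary rectangles. The sign $(-1)^{k-1}$ in the loop parameter, which in \cite{TY} compensates the sign of a cyclic permutation, becomes here the bipartite colouring of the Dynkin diagram.

Three limitations should be stated. First, outside type $A$ our positivity is defined through \eqref{eq:St} and connectedness. We have not shown that the $R$-matrix is subtraction-free in suitable coordinates, nor identified $\Omega(k,l)$ with the positive parts of the affine geometric crystals of \cite{KOTY,KNO}. So we make no claim about tropicalization in those types. Second, twisted loop groups are not treated. Third, the iso-level sets and the initial value problem, which are also among the questions of \cite{TY}, remain to be studied. The formula $[v_*]=F_\cL*W$ suggests that the time evolutions are translations on a real part of the generalized Prym variety of the spectral curve, but we have not proved this.

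\end{document}
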